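# Exact asymptotics of the ∞-Wasserstein distance for Brownian occupation measure in dimension four and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ∞-Wasserstein distance between Lebesgue measure on the flat torus and the occupation measure of Brownian motion. In every dimension $d\ge4$ we determine its asymptotics, including the constant: it is equivalent to the radius of the largest unvisited ball. For Brownian motion in these dimensions, this answers a question of Huesmann, Mattesini and Trevisan. The result includes the critical dimension four, although its analogue for independent points fails in the critical dimension two. The proof combines exponential martingale bounds that are uniform in location and scale with a multiscale construction of bounded fluxes for the four-dimensional Gaussian free field.

## 1 Introduction

Occupation measures of Markov processes are central to Monte Carlo methods and to inference for diffusions, and their convergence in Wasserstein distance has been studied extensively. Most of this work concerns the distances $\mathsf W_p$ with $p<\infty$, which average the displacement of mass. Let $Y$ be standard Brownian motion on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and
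$$\mu_T=\frac1T\int_0^T\delta_{Y_t}\,dt .$$
For finite $p$, the distance $\mathsf W_p(\mu_T,\mathrm{Leb})$ has order $T^{-1/2}$ if $d\le3$, order $(\log T/T)^{1/2}$ if $d=4$, and order $T^{-1/(d-2)}$ if $d\ge5$ [12, 20]. Finer results are given in [15, 19]. Huesmann, Mattesini and Trevisan [12, Open questions 2 and 3] ask for exact constants and for the case $p=\infty$. They note that their PDE method does not seem to reach this case, and that it is closely related to the cover time.

This paper treats $p=\infty$. No transport plan can have maximal displacement below the covering radius $R_T$, the radius of the largest ball missed by $Y[0,T]$. We prove that this bound is asymptotically attained. With $\omega_d$ the volume of the unit ball,
$$\mathsf W_\infty(\mu_T,\mathrm{Leb})\sim R_T\sim r_T:=\Big(\frac{2}{(d-2)^2\omega_d}\,\frac{\log T}{T}\Big)^{1/(d-2)},\qquad d\ge4. \tag{1.1}$$
The second equivalence is due to Dembo, Peres and Rosen [7]. We know of no earlier determination of the leading term of $\mathsf W_\infty$.

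The main difficulty is $d=4$. For $n$ independent points the critical dimension is two. There the covering radius and the average displacement both have order $(\log n/n)^{1/2}$ [1], but the maximal displacement is larger by a factor $(\log n)^{1/4}$ [13]. This factor is absent in higher dimensions [17]. In our critical dimension, fluctuations at all scales again accumulate to the order of the covering radius. Hence (1.1) depends on constants. We show that the accumulated cost is at most $(2^{-1/2}+o(1))r_T$, and that it competes with the cost of the largest hole through a maximum rather than a sum.

Our starting point is the method by which Dexheimer [8], extending [9], obtains sup-norm bounds in drift estimation. The bracket of a martingale is an additive functional, so it can be controlled separately by ergodic concentration. An exponential martingale inequality then gives tail bounds that can be made uniform over a class of functions. We apply this method to the martingales that drive $\mu_T$. Generic chaining, the last step in [8], loses a constant factor, so we replace it by an exact Gaussian comparison and an induction over scales.

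Several other ideas are borrowed. The comparison completes a stopped martingale by independent Gaussian noise, as in Dalalyan and Reiß [6]. The local analysis uses the Donsker–Varadhan functional [10], in the spirit of [14]. Nonlinear constructions of bounded solutions to $\operatorname{div}F=f$ go back to Bourgain and Brezis [4]. The isoperimetric dual of bottleneck matching comes from [13]; see [2, 5, 16] for recent work on the planar problem.

Section 2 fixes the setting. Section 3 gives uniform bounds for the occupation measure, and Section 4 bounds the flux needed at large scales. Section 5 contains the main theorem, and Section 6 concludes. All proofs are in the appendices.

## 2 Preliminaries

### 2.1 Setting

Throughout, $d\ge4$ and $Y_0$ is arbitrary. For measures of equal mass, $\mathsf W_\infty$ is the least $\lambda$ for which some coupling is supported on pairs at distance at most $\lambda$. We set $R_T=\max_x\operatorname{dist}(x,Y[0,T])$. The lower bound in (1.1) comes from the cover time theorem of [7], which for the torus is equivalent to
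$$R_T/r_T\to1\quad\text{almost surely.} \tag{2.1}$$

### 2.2 Rescaling and notation

Write $r=r_T$ and $\ell=\log(1/r)$. We measure lengths in units of $r$. The process $X_s=r^{-1}Y_{2r^2s}$ has generator $\Delta$ on $\mathbb T=\mathbb R^d/r^{-1}\mathbb Z^d$ and runs until $T'=T/(2r^2)$. Put
$$u=\frac{T'}{|\mathbb T|},\qquad \nu_s=\frac1u\int_0^s\delta_{X_v}\,dv,\qquad \nu=\nu_{T'},\qquad \kappa=d(d-2)\omega_d .$$
The measure $\nu$ has mean density one, and $\mathsf W_\infty(\mu_T,\mathrm{Leb})=r\,\mathsf W_\infty(\nu,1)$. The constant $\kappa$ is the Dirichlet capacity of the unit ball, and $u\kappa\sim d\ell$.

For smooth $g$ on $\mathbb T$, the variable
$$M(g)=g(X_{T'})-g(X_0)-u\,\nu(\Delta g) \tag{2.2}$$
is the terminal value of a continuous martingale with bracket $\langle M(g)\rangle=2u\,\nu(|\nabla g|^2)$. The exponential martingale inequality states that
$$\mathbb P\Big(M(g)-\frac a2\langle M(g)\rangle>y\Big)\le e^{-ay},\qquad a,y>0. \tag{2.3}$$

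We write $H_t=e^{t\Delta}$ and identify objects on a torus with their periodic extensions. The open $\lambda$-neighbourhood of a set $A$ is $A^\lambda$. The space $\dot H^1\subset L^{2d/(d-2)}$ is the completion of $C_c^\infty(\mathbb R^d)$ under $\|\nabla\cdot\|_2$. For a mean-zero function $f$ on a torus, the *flux norm* is
$$\|f\|_*=\sup\Big\{\int fg:\ \|\nabla g\|_1\le1\Big\}=\min\{\|F\|_\infty:\ \operatorname{div}F=f\},$$
where equality follows from the Hahn–Banach theorem. Constants $c,C$ may depend on $d$ and on fixed parameters, but never on $T$. All probability bounds are asserted for large $T$.

## 3 Uniform bounds

The first result follows the scheme of [8]. A crude bound on $\nu$ controls all brackets at once, and (2.3) then gives a bound of the right order at every location and scale.

**Proposition 3.1.** *For every $\gamma>0$ there is $C_\gamma$ such that the event*
$$\Omega_\gamma=\big\{\|H_t\nu-1\|_\infty\le C_\gamma t^{-(d-2)/4}\ \text{for all }t\ge1\big\}$$
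*has probability at least $1-r^\gamma$.*

At unit scale, $\nu$ is not everywhere close to Lebesgue measure. Keeping the random bracket in (2.3) shows which local profiles can occur.

**Proposition 3.2.** *Let $\lambda>1$, $0<\gamma<d(\lambda^{d-2}-1)$ and $K,\delta>0$. Let $\varrho$ be a smooth, compactly supported probability density. With probability at least $1-r^\gamma$, for every $x$ there is $\psi\ge0$ such that*
$$\psi-1\in\dot H^1,\qquad \|\nabla\psi\|_2^2\le\kappa\lambda^{d-2},\qquad |\varrho*\nu-\psi^2|\le\delta\ \text{ on }B(x,K).$$

The energy bound is the capacity of a ball of radius $\lambda$. By Lemma A.1, no profile with this energy is harder to transport than a hole of that radius.

## 4 Flux bounds

We next consider scales well above $r$. For $d\ge5$, Proposition 3.1 is sufficient. For $d=4$ we need a finer result on the Gaussian approximation of $\nu-1$.

Let $\Xi$ be a finite symmetric set of nonzero frequencies on a torus. The *free field with frequencies in $\Xi$* is the centred Gaussian trigonometric polynomial $\phi$ with these frequencies that satisfies
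$$\operatorname{Var}\int\phi f=\frac2u\,\|\nabla\Delta^{-1}f\|_2^2$$
for every real trigonometric polynomial $f$ with frequencies in $\Xi$.

**Theorem 4.1.** *Let $d=4$, and let $\phi$ be the free field on $\mathbb T$ with frequencies $0<|\xi|<1$. Then $\mathbb P(\|\phi\|_*>\sigma)\to0$ for every $\sigma>2^{-1/2}$.*

Control of the bracket transfers this bound to $\nu$ without loss in the constant.

**Corollary 4.2.** *In each of the following cases there is $t\ge1$ such that $\mathbb P(\|H_t\nu-1\|_*>\sigma)\le r^\gamma$:*

a) *$d\ge5$, and $\sigma,\gamma>0$ are arbitrary;*

b) *$d=4$, $\sigma>2^{-1/2}$ and $\gamma=c_1(\sigma-2^{-1/2})^2$, where $c_1>0$ is an absolute constant.*

**Remark 4.3.** The proof of Theorem 4.1 routes each new group of scales orthogonally to the flux already present, so that squared lengths add. The variance of the new flux is proportional to $\int_{\mathbb S^{d-1}}|\xi_\perp|^{-2}d\xi$, where $\xi_\perp$ is the component orthogonal to a fixed direction. This integral is finite for $d=4$ and infinite for $d=2$, which explains why no Leighton–Shor factor appears here.

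## 5 Bottleneck transport

The following deterministic criterion combines the local and large-scale estimates without adding their costs. We write $\rho(A)=\int_A\rho$.

**Proposition 5.1.** *Let $\lambda>\sigma>0$ and $t>0$. There is $\delta>0$ such that, for all $b,n\ge1$, some $K$ has the following property. Let $0\le\rho\le b$ have mean one on a torus of side at least $4K$, and suppose that*

1. *$\|H_t\rho-1\|_*\le\sigma$;*
2. *$|\{|\rho-1|>\delta\}\cap B(x,K)|\le n$ for all $x$;*
3. *$\rho(A)\le|A^\lambda|$ and $|A|\le\rho(A^\lambda)$ for every compact $A$ contained in a ball of radius $K$.*

*Then $\mathsf W_\infty(\rho,1)\le\lambda$.*

Sections 3 and 4 supply these three conditions, which gives the main result.

**Theorem 5.2.** *Let $d\ge4$.*

a) *There is $c_2>0$, depending only on $d$, such that for every $\lambda>1$ and all large $T$,*
$$\mathbb P\big(\mathsf W_\infty(\mu_T,\mathrm{Leb})>\lambda r_T\big)\le T^{-c_2(\lambda-1)^2}.$$
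*If $d\ge5$, the exponent may be replaced by any number below $\frac d{d-2}(\lambda^{d-2}-1)$.*

b) *As $T\to\infty$, $\mathsf W_\infty(\mu_T,\mathrm{Leb})/r_T\to1$ in $L^p(\mathbb P)$ for every $p<\infty$, and $\mathsf W_\infty(\mu_T,\mathrm{Leb})/R_T\to1$ in probability.*

**Remark 5.3.**

a) For $d=4$ the theorem reads $\mathsf W_\infty\sim\pi^{-1}(\log T/T)^{1/2}$. In our normalisation, [19] gives $\mathbb E\mathsf W_2^2\sim\log T/(4\pi^2T)$. The optimal maximal displacement is thus asymptotically twice the optimal root mean square displacement.

b) The exponent for $d\ge5$ is the upper large deviation rate of $R_T/r_T$ found in [11], so it cannot be improved.

c) The equivalence with $R_T$ fails for $d\le3$. There $\sqrt T R_T\to0$, by [7] for $d=3$ and by projection for smaller $d$. On the other hand, $2\pi\mathsf W_\infty\ge|\mu_T(\cos2\pi x_1)|$, and $\sqrt T\mu_T(\cos2\pi x_1)$ has a nondegenerate Gaussian limit.

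## 6 Conclusion

We have identified the leading term of the ∞-Wasserstein distance for Brownian occupation measure on the torus in all dimensions $d\ge4$. These are exactly the dimensions in which the largest hole determines it. The probabilistic input is the exponential martingale inequality, used with uniform control of the bracket. We have not treated almost sure convergence, curved state spaces, jump processes or the fractional Brownian motions also considered in [12]. The constant $2^{-1/2}$ in Theorem 4.1 is proved only as an upper bound.

## A Auxiliary results

**Lemma A.1.** *Let $v\in\dot H^1$ satisfy $\|\nabla v\|_2^2\le\kappa\lambda^{d-2}$.*

a) *For $a>0$, $|\{|v|>a\}|\le\omega_d\lambda^da^{-2d/(d-2)}$.*

b) *For bounded nonempty Borel sets $A$, $\int_A(1+v)^2\le|A^\lambda|$ and $\int_{A^\lambda}(1+v)^2\ge|A|$.*

c) *If $d=4$, then $\int|v|g\le\frac\lambda3|Dg|(\mathbb R^4)$ for all compactly supported $g\ge0$ of bounded variation.*

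*Proof.* By scaling, assume $\lambda=1$. Let $v^*(s)$ be the symmetric decreasing rearrangement of $|v|$ at radius $s$. The ball of radius $s$ has capacity $\kappa s^{d-2}$. The Pólya–Szegő inequality therefore gives $v^*(s)\le s^{1-d/2}$, which proves a).

Let $|A|=\omega_dR^d$. Then $|A^1|\ge\omega_d(R+1)^d$ by the Brunn–Minkowski inequality. Since $d/2-1\ge1$, rearrangement gives
$$\int_A(1+v)^2\le d\omega_d\int_0^R s\,(s^{d/2-1}+1)^2ds\le d\omega_d\int_0^R(s+1)^{d-1}ds\le|A^1|$$
and
$$\int_{A^1}(1+v)^2\ge d\omega_d\int_1^{R+1}(1-s^{-1})^2s^{d-1}ds\ge d\omega_d\int_1^{R+1}(s-1)^{d-1}ds=|A|.$$
This proves b).

For $d=4$, the isoperimetric inequality gives $\int_A|v|\le2\pi^2R^3/3\le\operatorname{Per}(A)/3$. The coarea formula yields c). ∎

For a stationary field $Z$, write $\|Z\|_{\mathbb P}^2=\mathbb E|Z(0)|^2$.

**Lemma A.2.** *Fix $b>0$. Let $Z$ be a stationary random trigonometric polynomial in dimension four, with frequencies $|\xi|\le\ell^b$. Suppose its coefficients are polynomials of degree at most two in a Gaussian vector. If $Q$ is a cube of side at most $\ell^b$, then for large $\ell$,*
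$$\mathbb P\Big(\sup_Q|Z|>(\log\ell)^2\|Z\|_{\mathbb P}\Big)\le\ell^{-4}.$$

*Proof.* Let $p=\log\ell\ge5$, and cover $Q$ by $C\ell^{8b}$ cubes of side $\ell^{-b}$. On each of them, Morrey's inequality bounds $\sup|Z|^p$ by $C^p$ times the average of $|Z|^p+\ell^{-bp}|\nabla Z|^p$. We have $\|\nabla Z\|_{\mathbb P}\le\ell^b\|Z\|_{\mathbb P}$. Gaussian hypercontractivity thus gives $\mathbb E\sup_Q|Z|^p\le C\ell^{8b}(Cp\|Z\|_{\mathbb P})^p$. Apply Markov's inequality. ∎

## B Proofs for Section 3

*Proof of Proposition 3.1.* The heat kernel $p_s$ of $\mathbb T$ satisfies
$$\big|p_s-|\mathbb T|^{-1}\big|\le|\mathbb T|^{-1}\sum_{\xi\ne0}e^{-s|\xi|^2}\le Cs^{-d/2}. \tag{B.1}$$
For a unit ball $B$, it follows that $\sup_x\mathbb E^x\int_0^{|\mathbb T|}1_B(X_s)\,ds\le C$. By Khasminskii's lemma, $\sup_x\mathbb E^x\exp(c\int_0^{|\mathbb T|}1_B(X_s)\,ds)\le2$ for some $c>0$. The Markov property gives $\mathbb Ee^{cu\nu(B)}\le2^{u+1}$.

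Since $u\asymp\ell$, a union bound over $Cr^{-d}$ balls gives an event $\Omega'$, of probability at least $1-r^\gamma/2$, on which $\sup_x\nu(B(x,1))\le C$. On $\Omega'$, both $H_t\nu$ and $\nabla H_t\nu$ are bounded by a constant for all $t\ge1/2$.

Fix $x$ and $t\ge1$, and put $g=\int_t^\infty(p_s(\cdot-x)-|\mathbb T|^{-1})\,ds$. By (2.2),
$$u\,(H_t\nu(x)-1)=M(g)+g(X_0)-g(X_{T'}).$$
Write $g=H_{1/2}\tilde g$. By (B.1), both $\|g\|_\infty$ and $\|\nabla\tilde g\|_2^2$ are at most $Ct^{1-d/2}$. On $\Omega'$, Jensen's inequality gives
$$\langle M(g)\rangle\le2u\int|\nabla\tilde g|^2H_{1/2}\nu\le Cu\,t^{1-d/2}.$$
Applying (2.3) to $\pm g$ and optimising in $a$, we obtain for $y\ge1$
$$\mathbb P\big(|H_t\nu(x)-1|>2y\,t^{-(d-2)/4},\ \Omega'\big)\le2e^{-cuy^2}.$$

Take $y$ large, and apply a union bound over dyadic $t\le r^{-3}$ and over $x$ in a net of mesh $r^d$. The gradient bound extends the estimate to all $x$. Monotonicity of $\|H_t\nu-1\|_\infty$ extends it to all $t\in[1,r^{-3}]$. For larger $t$, use $|H_t\nu-1|\le\sum_{\xi\neq0}e^{-t|\xi|^2}\le Ce^{-t^{1/3}}$. ∎

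*Proof of Proposition 3.2.* Let $\mathcal C$ be the set of Radon measures $m$ on $\mathbb R^d$ that satisfy the bounds defining $\Omega_{\gamma+1}$. Their masses on unit balls are uniformly bounded, so $\mathcal C$ is compact in the vague topology. Define
$$I(m)=\sup_{g\in C_c^\infty}\big\{-m(\Delta g+|\nabla g|^2)\big\},\qquad \mathcal K=\{m\in\mathcal C:\ I(m)\le\kappa\lambda^{d-2}\}.$$

We first identify the profiles in $\mathcal K$. Let $m\in\mathcal K$ and $\rho=\varrho*m$. This function is smooth and bounded, and $I(\rho)\le I(m)$ by averaging over translates. Replacing $g$ by its multiples shows that $|\int\nabla\rho\cdot\nabla g|\le C\|\nabla g\|_2$ for $g\in C_c^\infty$. Hence some $v\in\dot H^1$ satisfies $\Delta v=\Delta\rho$.

The harmonic function $\rho-v$ lies in $L^\infty+L^{2d/(d-2)}$, so it is constant. The constant is one, because $H_t\rho\to1$ and $H_tv\to0$. Thus $\rho-1\in\dot H^1$, and by density
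$$\int\big(\nabla\rho\cdot\nabla g-\rho|\nabla g|^2\big)\le I(m),\qquad g\in\dot H^1.$$
The choice $g=\frac12\log\frac{\rho+\varepsilon}{1+\varepsilon}$ gives $\|\nabla\sqrt{\rho+\varepsilon}\|_2^2\le I(m)$. Letting $\varepsilon\to0$, we see that $\psi=\sqrt\rho$ satisfies $\psi-1\in\dot H^1$ and the required energy bound.

Let $\mathcal U$ consist of those $m\in\mathcal C$ for which some $m'\in\mathcal K$ satisfies $|\varrho*m-\varrho*m'|<\delta$ on $\bar B(0,K+\sqrt d)$. This set is open and contains $\mathcal K$. By compactness, $\mathcal C\setminus\mathcal U$ is covered by finitely many sets of the form
$$\{m:\ -m(\Delta g+|\nabla g|^2)>\kappa\lambda^{d-2}\},\qquad g\in C_c^\infty.$$
By (2.2) and (2.3) with $a=1$, a given translate of $\nu$ lies in such a set with probability at most
$$\exp\big(2\|g\|_\infty-u\kappa\lambda^{d-2}\big)=r^{d\lambda^{d-2}+o(1)}.$$
On $\Omega_{\gamma+1}$, all translates of $\nu$ belong to $\mathcal C$. A union bound over the $Cr^{-d}$ integer points of a fundamental domain completes the proof. ∎

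## C Proofs for Section 4

We begin with the induction step for Theorem 4.1. Here $d=4$, so $\kappa=4\pi^2$ and $u\sim\ell/\pi^2$. On a torus of side $S$, the spectral measure of the free field gives mass $2/(uS^4|\xi|^2)$ to each of its frequencies. Its squared Cameron–Martin norm is $\frac u2\|\nabla h\|_2^2$.

**Lemma C.1.** *Fix an integer $N\ge2$ and $\varepsilon\in(0,1)$. Let $2\pi\ell^4\le S\le1/r$ and*
$$\sigma^2=\varepsilon+\frac{\log S}{2\ell}.$$
*Let $\chi$ be the free field on the torus of side $S$ with frequencies $1\le|\xi|<\Lambda$, where $\Lambda\le\ell^{4(N-1)}$. For large $T$, uniformly in $S$ and $\Lambda$, the following holds with probability at least $1-r^{8\varepsilon}$. Every mean-zero trigonometric polynomial $f$ with frequencies $|\xi|\le\ell^{-4}$ and $\|f\|_*\le\sigma$ satisfies*
$$\|f+\chi\|_*^2\le\sigma^2+\frac{2N\log\ell}{\ell}.$$

*Proof.* Put $\Phi=\nabla\Delta^{-1}\chi$. Tile the torus by congruent cubes $Q$ of side between $\ell^2$ and $2\ell^2$. Choose a smooth partition of unity $(w_Q)$, with $w_Q\ge0$ supported in the concentric cube $2Q$ and $|\nabla w_Q|\le C\ell^{-2}$. In this proof, $\lesssim$ hides powers of $\log\ell$.

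*Step 1: typical noise.* Fix a unit vector $e$, and decompose vectors as $\xi=\xi_ee+\xi_\perp$. Set
$$\theta=\ell^{-2/5},\qquad \Gamma=\{\xi:\ |\xi_\perp|\ge\theta(1+|\xi|)\}.$$
For a scalar trigonometric polynomial $q$, let $q^\circ$ be its part with frequencies outside $\Gamma$. Let $U[q]$ be the vector field obtained from $q$ by the multiplier $-i\xi_\perp|\xi_\perp|^{-2}1_\Gamma(\xi)$. Then $U[q]\perp e$ and $\operatorname{div}U[q]=q-q^\circ$. Define
$$J[q]=(q-q^\circ)e-\partial_eU[q].$$
For any smooth $U$, the field $(\operatorname{div}U)e-\partial_eU$ is divergence-free. Taking $U=w_QU[q]$ gives, for $g$ of bounded variation,
$$\Big|\int w_QJ[q]\cdot Dg\Big|\le2\int|\nabla w_Q|\,|U[q]|\,|Dg|. \tag{C.1}$$

Now put
$$G=\Phi-J[\Phi_e],\qquad \bar q=\|G_\perp\|_{\mathbb P}^2,\qquad q=|G_\perp|^2-\bar q,\qquad F=\sigma e+G-\frac{J[q]}{2\sigma}.$$
The first correction makes the new flux nearly orthogonal to $e$. The second cancels the fluctuations of its squared length.

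We have $G_e=\Phi_e^\circ$. The multiplier taking $\chi$ to $G_\perp$ is $-i\xi_\perp/|\xi_\perp|^2$ on $\Gamma$ and $-i\xi_\perp/|\xi|^2$ elsewhere. The trace $\varsigma$ of the spectral measure of $G_\perp$ therefore satisfies
$$\varsigma(\{\xi\})\le\frac{2}{uS^4|\xi|^2\max(|\xi_\perp|,\theta|\xi|)^2}. \tag{C.2}$$
The frequency lattice has mesh at most $\ell^{-4}$, so the right side varies by a factor $1+o(1)$ over a lattice cell. We may thus replace sums by integrals. Since $\int_{\mathbb S^3}|\xi_\perp|^{-2}d\xi=4\pi^2$,
$$\bar q\le(1+o(1))\,\frac2u\,\frac{4\pi^2}{(2\pi)^4}\,4(N-1)\log\ell=(2N-2+o(1))\frac{\log\ell}\ell. \tag{C.3}$$
On $\{|\xi|\ge1\}$, the complement of $\Gamma$ lies in a double cone of solid angle $O(\theta^3)$. Hence $\|G_e\|_{\mathbb P}^2\lesssim\theta^3/\ell$.

By Wick's formula, the spectral measure of $q$ is at most $2\,\varsigma*\varsigma$. Suppose that $|\xi'|\le|\xi|\in[2^j,2^{j+1})$ and $\xi+\xi'\notin\Gamma$. Then $|\xi_\perp+\xi'_\perp|\le5\theta2^j$. For fixed $\xi'$ and $j$, such $\xi$ occupy a region of volume at most $C\theta^32^{4j}$. By (C.2), their $\varsigma$-mass is at most $C\theta/\ell$. Summing over $j$ and $\xi'$, and using symmetry in $\xi,\xi'$, gives $\|q^\circ\|_{\mathbb P}^2\lesssim\theta/\ell^2$.

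The multipliers of $U$ and $\partial_eU$ are bounded by $1/\theta$. Altogether, in the norm $\|\cdot\|_{\mathbb P}$,
$$\begin{gathered}
\Phi,\ G_\perp\lesssim\ell^{-1/2},\qquad G_e\lesssim\ell^{-11/10},\qquad q\lesssim\ell^{-1},\qquad q^\circ\lesssim\ell^{-6/5},\\
U[\Phi_e]\lesssim\ell^{-1/10},\qquad U[q],\ \partial_eU[q]\lesssim\ell^{-3/5}.
\end{gathered}$$
By Lemma A.2, with probability at least $1/2$ the same bounds hold in supremum norm on $3Q$, simultaneously for all $e$ in an $\ell^{-1}$-net of $\mathbb S^3$ with $O(\ell^3)$ points. Let $\mathcal T_Q$ be the set of realisations of $\chi$ for which they hold.

For such a realisation, on $3Q$,
$$F_e=\sigma-\frac q{2\sigma}+o(\ell^{-1}),\qquad |F_\perp|^2=\Big|G_\perp+\frac{\partial_eU[q]}{2\sigma}\Big|^2=\bar q+q+o(\ell^{-1}).$$
Consequently, by (C.3),
$$|F|^2=\sigma^2+\bar q+o(\ell^{-1})\le\sigma'^2:=\sigma^2+(2N-1)\frac{\log\ell}\ell.$$
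Together with (C.1), this proves
$$\int w_Q(V+\Phi)\cdot Dg\le\sigma'\int w_Q|Dg|+\frac C\ell\,|Dg|(3Q) \tag{C.4}$$
for $V=\sigma e$ with $e$ in the net. Every vector of length at most $\sigma$ is within $C/\ell$ of the convex hull of these vectors. Hence (C.4) holds for all $|V|\le\sigma$.

*Step 2: decomposing atypical noise.* Borell's inequality [3] states that the enlargement of a set of Gaussian measure at least $1/2$ by the Cameron–Martin ball of radius $y$ has measure at least $1-e^{-y^2/2}$. Take $y^2=16\sigma^2\ell$, so that $e^{-y^2/2}=S^{-4}r^{8\varepsilon}$.

There are at most $S^4$ cubes. With probability at least $1-r^{8\varepsilon}$, each $Q$ therefore admits a decomposition
$$\chi=\chi'+h,\qquad \chi'\in\mathcal T_Q,\qquad \|\nabla h\|_2^2\le\frac{32\sigma^2\ell}u=(8+o(1))\kappa\sigma^2. \tag{C.5}$$
We work on this event and write $\Phi=\Phi'+\Phi^h$ accordingly. All frequencies of $h$ have modulus at least one. Thus $\|h\|_2$, $\|\Phi^h\|_2$ and, by Sobolev embedding, $\|\Phi^h\|_4$ are bounded by a constant.

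*Step 3: (C.4) also holds for $\chi$, with a larger $C$.* By the coarea formula, it suffices to take $g=1_A$ for a set $A$ of finite perimeter. Put $w=w_Q$ and $P=|D1_A|(3Q)$.

Suppose first that $P\ge\ell^2$. Take a smooth partition of unity $(\eta_j)$ with bounded gradients, subordinate to cubes $Q_j$ of side two with bounded overlap. Let $a_j$ be the mean of $1_A$ on $Q_j$. Poincaré's inequality gives
$$\|1_A-a_j\|_{L^2(Q_j)}^2\le\|1_A-a_j\|_{L^1(Q_j)}\le C|D1_A|(Q_j).$$
Only cubes inside $3Q$ meet the support of $w$. By Cauchy–Schwarz,
$$\Big|\int w\Phi^h\cdot D1_A\Big|=\Big|\sum_j\int(1_A-a_j)\operatorname{div}(\eta_jw\Phi^h)\Big|\le C\sqrt P\le\frac{CP}\ell.$$
Adding (C.4) for $\chi'$ proves the claim in this case.

Suppose now that $P<\ell^2$. We bound the absolute value of the left side of (C.4). This is unchanged when $A$ is replaced by its complement, so we may assume $|A\cap3Q|\le|3Q|/2$. The relative isoperimetric inequality gives
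$$|A\cap3Q|\le CP^{4/3}\le C\ell^{2/3}P.$$
Integration by parts and Hölder's inequality then yield
$$\Big|\int wV\cdot D1_A\Big|\le\frac{CP}\ell,\qquad \Big|\int w\Phi^h\cdot D1_A\Big|\le\int_Aw|h|+\frac{CP}\ell.$$

Multiply $h$ by a cutoff that equals one on $2Q$, is supported in $3Q$ and has gradient $O(\ell^{-2})$. The product is a function on $\mathbb R^4$ satisfying the energy bound in (C.5). Since $\sqrt8/3<0.95$, Lemma A.1 c) applied to $w1_A$ gives
$$\int_Aw|h|\le0.95\,\sigma\int w|D1_A|+\frac{CP}\ell.$$
Finally, $|\Phi'|\lesssim\ell^{-1/2}$ on $3Q$, so $|\Phi'|\le0.05\,\sigma$ there. Adding these estimates proves (C.4).

*Step 4: summation.* Choose $F_0$ with $\operatorname{div}F_0=f$ and $|F_0|\le\sigma$. Let $k$ be a smooth probability kernel of scale $\ell^3$, and put $F_1=k*F_0$. Then $|F_1|\le\sigma$, and $F_1$ oscillates by at most $C/\ell$ on each cube $2Q$.

Let $\zeta$ be a Schwartz kernel of scale $\ell^4$ whose Fourier transform equals one on $\{|\xi|\le\ell^{-4}\}$. Then $f-\operatorname{div}F_1=\operatorname{div}((\zeta-k*\zeta)*F_0)$, so
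$$\|f-\operatorname{div}F_1\|_*\le\sigma\|\zeta-k*\zeta\|_1\le C/\ell.$$
Apply (C.4) with $V$ equal to the value of $F_1$ at the centre of $Q$, and sum over $Q$. The cubes $3Q$ have bounded overlap, so $\|f+\chi\|_*\le\sigma'+C/\ell$. Squaring proves the lemma. ∎

*Proof of Theorem 4.1.* Fix $N\ge2$ and $\varepsilon\in(0,1)$. For $j\ge0$, let $\phi_j$ be the part of $\phi$ with $\ell^{4j}\le|\xi|/(2\pi r)<\ell^{4(j+1)}$. For $0\le k<N$, put $\phi^{(k)}=\sum_{j\not\equiv k\ (\mathrm{mod}\ N)}\phi_j$. Then $\sum_k\phi^{(k)}=(N-1)\phi$, and hence
$$\|\phi\|_*\le\frac N{N-1}\max_k\|\phi^{(k)}\|_*. \tag{C.6}$$

Fix $k$ and write $\phi^{(k)}=\chi_0+\chi_1+\cdots$, where
$$\chi_0=\sum_{j<k}\phi_j,\qquad \chi_i=\sum_{k+(i-1)N<j<k+iN}\phi_j\quad(i\ge1).$$
In dimension four, the dilation $f\mapsto a^{-1}f(\cdot/a)$ preserves the flux norm and maps free fields to free fields. We have $\|\nabla\Delta^{-1}\chi_0\|_{\mathbb P}^2\le C\log\ell/\ell$. After dilation to a torus of side $2\pi$, Lemma A.2 shows that $\|\chi_0\|_*^2\le\varepsilon$ with probability tending to one.

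For $i\ge1$, dilate so that the lower frequency cutoff of $\chi_i$ becomes one. The torus then has side $S_i=2\pi\ell^{4(k+(i-1)N+1)}$, which is at most $1/r$ if $\chi_i$ is nonzero. All earlier blocks have frequencies of modulus at most $\ell^{-4}$. Put $\sigma_i^2=\varepsilon+(\log S_i)/(2\ell)$, so that
$$\sigma_{i+1}^2=\sigma_i^2+\frac{2N\log\ell}\ell.$$
Lemma C.1 gives inductively $\|\chi_0+\dots+\chi_i\|_*\le\sigma_{i+1}$. There are at most $\ell$ blocks, so these steps fail with total probability at most $\ell r^{8\varepsilon}$.

Thus $\|\phi^{(k)}\|_*^2\le\frac12+\varepsilon+o(1)$ with probability tending to one. Taking $N$ large and $\varepsilon$ small in (C.6) completes the proof. ∎

*Proof of Corollary 4.2.* a) On $\Omega_\gamma$, for $t\ge2$,
$$\|H_t\nu-1\|_*\le\int_t^\infty\|\nabla H_s\nu\|_\infty\,ds\le C\int_t^\infty s^{-d/4}\,ds,$$
which is at most $\sigma$ for large $t$.

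b) Put $y=(\sigma-2^{-1/2})/4$. The embeddings $W^{1,1}\subset L^{4/3}\subset H^{-1}$, whose constants for mean-zero functions are scale invariant, give $\operatorname{Var}\int\phi g\le C\|\nabla g\|_1^2/\ell$. By Theorem 4.1, the median of $\|\phi\|_*$ is eventually at most $2^{-1/2}+y$. Gaussian concentration gives an absolute $c>0$ with
$$\mathbb P(\|\phi\|_*>2^{-1/2}+2y)\le r^{cy^2}. \tag{C.7}$$

Choose $\varepsilon>0$ with $\sqrt{1+\varepsilon}\,(2^{-1/2}+2y)\le2^{-1/2}+3y$. Let $\zeta$ be an even Schwartz kernel whose Fourier transform takes values in $[0,1]$, equals one near zero and is supported in $\{|\xi|<1\}$. The multiplier $\xi|\xi|^{-2}(1-\hat\zeta(\xi))e^{-(t-1)|\xi|^2}$ tends to zero in Schwartz space as $t\to\infty$. We can therefore fix $t$ such that, on $\Omega_{cy^2}$,
$$\|H_t\nu-\zeta*H_t\nu\|_*\le y/2,\qquad \|H_t\nu\|_\infty<1+\varepsilon.$$

Let $\mathcal V$ be the space of real trigonometric polynomials with frequencies $0<|\xi|<1$. For $f\in\mathcal V$, put $g_f=(-\Delta)^{-1}(\zeta*H_tf)$. By (2.2), $\zeta*H_t\nu-1=\mathsf M+\mathsf B$, where $\mathsf M,\mathsf B\in\mathcal V$ are defined by
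$$\int\mathsf Mf=\frac{M(g_f)}u,\qquad \int\mathsf Bf=\frac{g_f(X_0)-g_f(X_{T'})}u.$$
Estimating Fourier coefficients gives
$$\|\mathsf B\|_*\le\frac2{u|\mathbb T|}\sum_{0<|\xi|<1}|\xi|^{-3}\le\frac Cu\le\frac y2.$$

Stop the $\mathcal V$-valued martingale with terminal value $\mathsf M$ when $\|H_t\nu_s\|_\infty$ first reaches $1+\varepsilon$. Call the resulting terminal value $\tilde{\mathsf M}$. It equals $\mathsf M$ on $\Omega_{cy^2}$. By Jensen's inequality, its bracket in the direction $f$ is at most
$$\frac2u(1+\varepsilon)\|\nabla\Delta^{-1}f\|_2^2=(1+\varepsilon)\operatorname{Var}\int\phi f.$$

Given the path, let $\mathsf M'$ be a centred Gaussian element of $\mathcal V$ whose covariance is $(1+\varepsilon)\operatorname{Cov}(\phi)$ minus the bracket matrix of $\tilde{\mathsf M}$. For a real continuous martingale $L$ with $L_0=0$ and bounded bracket, $\mathbb E\exp(iL_\infty+\langle L\rangle_\infty/2)=1$. Computing characteristic functions therefore shows that $\tilde{\mathsf M}+\mathsf M'$ has the law of $\sqrt{1+\varepsilon}\,\phi$.

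The same holds for $\tilde{\mathsf M}-\mathsf M'$, and $\tilde{\mathsf M}$ is the average of the two. By (C.7),
$$\mathbb P(\|\tilde{\mathsf M}\|_*>2^{-1/2}+3y)\le2r^{cy^2}.$$
Hence $\mathbb P(\|H_t\nu-1\|_*>\sigma)\le3r^{cy^2}$, which proves b). ∎

## D Proofs for Section 5

*Proof of Proposition 5.1.* Denote the torus by $\mathbb T$. By Strassen's theorem [18], $\mathsf W_\infty(\rho,1)\le\lambda$ holds if $\rho(A)\le|A^\lambda|$ for all compact $A$. It thus suffices to show that
$$\mathcal D(A,A'):=\rho(A)+|A'|-|\mathbb T|\le0$$
whenever $A,A'$ are compact sets at distance at least $\lambda$. Put $\Sigma=\mathbb T\setminus(A\cup A')$.

Let $K\ge20\lambda$ and fix a maximal $K/2$-separated set of centres. Call a centre $x$ *active* if $\Sigma$ meets $B(x,K/2)$. For $R\in[K/2,K-2\lambda]$, consider the annulus $\{R-\lambda\le|z-x|\le R+\lambda\}$ and the ball $U=\bar B(x,R)$.

If $x$ is active and the annulus misses $A'$, replace $(A,A')$ by $(A\cup U,A'\setminus U)$. The new sets are compact and still at distance at least $\lambda$. By condition 3, the change in $\mathcal D$ is
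$$\rho(U\setminus A)-|A'\cap U|\ge\rho\big((A'\cap U)^\lambda\big)-|A'\cap U|\ge0.$$
If the annulus misses $A$, use $(A\setminus U,A'\cup U)$ instead. The change in $\mathcal D$ is then at least $|(A\cap U)^\lambda|-\rho(A\cap U)\ge0$.

Each operation shrinks $\Sigma$ and makes $x$ inactive. After finitely many operations, we may therefore assume that every such annulus around an active centre meets both $A$ and $A'$.

An annulus is connected, so it then contains a point at distance exactly $\lambda/2$ from $A$. The open ball of radius $\lambda/2$ around that point lies in $\Sigma$. Taking radii $R$ spaced by $3\lambda$ gives $|\Sigma\cap B(x,K)|\ge cK$ for every active $x$. The balls $B(x,K)$ have bounded overlap, so
$$\#\{\text{active centres}\}\le C|\Sigma|/K, \tag{D.1}$$
where $C$ depends only on $d$ and $\lambda$.

If $A$ is empty there is nothing to prove. Otherwise let $g=(1-\operatorname{dist}(\cdot,A)/\lambda)_+$. Then $g=1$ on $A$, $g=0$ on $A'$, and $|\nabla g|\le1_\Sigma/\lambda$ almost everywhere. Moreover,
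$$\mathcal D(A,A')=\int g(\rho-1)-\int_\Sigma g(\rho-1)-|\Sigma|.$$

Let $k\in L^1(\mathbb R^d)$ be the integral over $s\in(0,t)$ of the gradient of the Euclidean heat kernel. Then $\rho-H_t\rho=-\operatorname{div}(k*(\rho-1))$. Define the finite measure $\pi=\delta_0+\lambda^{-1}|k(z)|\,dz$, with total mass $\|\pi\|$. Condition 1 gives
$$\mathcal D(A,A')\le\Big(\frac\sigma\lambda-1\Big)|\Sigma|+\int_\Sigma\pi*|\rho-1|.$$

We have $|\rho-1|\le\delta+b1_E$, where $E=\{|\rho-1|>\delta\}$. The balls $B(x,K/2)$ around active centres cover $\Sigma$. By condition 2 and (D.1), $|\Sigma\cap(E+z)|\le Cn|\Sigma|/K$ whenever $|z|\le K/2$. Therefore
$$\int_\Sigma\pi*|\rho-1|\le\Big(\delta\|\pi\|+b\,\pi(|z|>K/2)+\frac{Cbn\|\pi\|}K\Big)|\Sigma|.$$
Choose $\delta=(1-\sigma/\lambda)/(2\|\pi\|)$, and then $K$ large. This gives $\mathcal D(A,A')\le0$. ∎

*Proof of Theorem 5.2.* a) Choose $1<\lambda_0<\lambda_1<\lambda$. Take $0<\gamma<d(\lambda_0^{d-2}-1)$ such that Corollary 4.2 applies with $\sigma=\lambda_0$, and let $t$ be as in that corollary. Let $\varrho$ be a smooth probability density supported in $B(0,\lambda-\lambda_1)$, and put $\rho=\varrho*\nu$. Then $\mathsf W_\infty(\nu,\rho)\le\lambda-\lambda_1$.

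We verify the conditions of Proposition 5.1 with $\lambda_1$ in place of $\lambda$. Outside an event of probability $2r^\gamma$, Proposition 3.1 bounds $\rho$ by a constant $b$, and Corollary 4.2 gives condition 1, since convolution with $\varrho$ contracts the flux norm.

Let $\delta$ be as in Proposition 5.1. By Lemma A.1 a), there is $n$ such that $|\{|\psi^2-1|>\delta/2\}|\le n$ whenever $\psi-1\in\dot H^1$ and $\|\nabla\psi\|_2^2\le\kappa\lambda_0^{d-2}$. These choices determine $K$. Put $\eta=\lambda_1-\lambda_0$ and
$$\delta'=\min\Big\{\frac\delta2,\ \Big(\frac\eta{K+\lambda_1}\Big)^d\Big\}.$$
By Proposition 3.2, outside a further event of probability $r^\gamma$, on each ball $B(x,K+\lambda_1)$ the function $\rho$ is within $\delta'$ of such a profile $\psi^2$. This gives condition 2.

Let $A\subset B(x,K)$ be compact and nonempty. The Brunn–Minkowski inequality gives $|A^\eta|\ge|A|+\omega_d\eta^d$, and likewise for $A^{\lambda_0}$ in place of $A$. By Lemma A.1 b),
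$$\rho(A^{\lambda_1})\ge|A^\eta|-\omega_d\eta^d\ge|A|,\qquad \rho(A)\le|A^{\lambda_0}|+\omega_d\eta^d\le|A^{\lambda_1}|.$$
This is condition 3. Hence
$$\mathbb P(\mathsf W_\infty(\nu,1)>\lambda)\le3r^\gamma.$$

With $\lambda_0=(1+\lambda)/2$, we can take $\gamma=c(\lambda-1)^2$ for an absolute $c>0$. For $d\ge5$, we can take $\lambda_0$ arbitrarily close to $\lambda$, so every $\gamma<d(\lambda^{d-2}-1)$ is available. Since $r=T^{-1/(d-2)+o(1)}$, part a) follows.

b) Every coupling must supply mass to the points near the centre of the largest hole, so $\mathsf W_\infty(\mu_T,\mathrm{Leb})\ge R_T$. Together with (2.1) and part a), this gives both limits in probability. Finally, $\mathsf W_\infty(\mu_T,\mathrm{Leb})\le\sqrt d$. Part a) with a large fixed $\lambda$ therefore bounds any given moment of $\mathsf W_\infty(\mu_T,\mathrm{Leb})/r_T$ uniformly for large $T$. Convergence in $L^p$ follows. ∎

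## References

[1] M. Ajtai, J. Komlós and G. Tusnády. On optimal matchings. *Combinatorica* 4 (1984).

[2] V. Armegioiu, M. Goldman, F. Grotto and D. Trevisan. Exact asymptotics for the 2D Euclidean random matching problem. arXiv:2609.08717.

[3] C. Borell. The Brunn–Minkowski inequality in Gauss space. *Invent. Math.* 30 (1975).

[4] J. Bourgain and H. Brezis. On the equation div Y = f and application to control of phases. *J. Amer. Math. Soc.* 16 (2003).

[5] X. Cheng, F. Otto, M. Palmieri and A. Wachtel. A geometrically linear approximation of min-max optimal matching. arXiv:2609.08680.

[6] A. Dalalyan and M. Reiß. Asymptotic statistical equivalence for ergodic diffusions: the multidimensional case. *Probab. Theory Related Fields* 137 (2007).

[7] A. Dembo, Y. Peres and J. Rosen. Brownian motion on compact manifolds: cover time and late points. *Electron. J. Probab.* 8 (2003).

[8] N. Dexheimer. Adaptive nonparametric drift estimation for multivariate jump diffusions under sup-norm risk. arXiv preprint (2023).

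[9] N. Dexheimer and C. Strauch. Estimating the characteristics of stochastic damping Hamiltonian systems from continuous observations. *Stochastic Process. Appl.* 153 (2022).

[10] M. D. Donsker and S. R. S. Varadhan. Asymptotic evaluation of certain Markov process expectations for large time, I. *Comm. Pure Appl. Math.* 28 (1975).

[11] J. Goodman and F. den Hollander. Extremal geometry of a Brownian porous medium. *Probab. Theory Related Fields* 160 (2014).

[12] M. Huesmann, F. Mattesini and D. Trevisan. Wasserstein asymptotics for the empirical measure of fractional Brownian motion on a flat torus. *Stochastic Process. Appl.* 155 (2023); arXiv:2205.01025.

[13] T. Leighton and P. Shor. Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. *Combinatorica* 9 (1989).

[14] X. Li and A.-S. Sznitman. Large deviations for occupation time profiles of random interlacements. *Probab. Theory Related Fields* 161 (2015).

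[15] M. Mariani and D. Trevisan. Wasserstein asymptotics for Brownian motion on the flat torus and Brownian interlacements. arXiv preprint (2023).

[16] F. Otto and M. Palmieri. Quantitative homogenization of the maximal action of curves in a Brownian potential. arXiv:2604.27519.

[17] P. W. Shor and J. E. Yukich. Minimax grid matching and empirical measures. *Ann. Probab.* 19 (1991).

[18] V. Strassen. The existence of probability measures with given marginals. *Ann. Math. Statist.* 36 (1965).

[19] D. Trevisan, F.-Y. Wang and J.-X. Zhu. Wasserstein asymptotics for empirical measures of diffusions on four dimensional closed manifolds. *Electron. Commun. Probab.*

[20] F.-Y. Wang and J.-X. Zhu. Limit theorems in Wasserstein distance for empirical measures of diffusion processes on Riemannian manifolds. *Ann. Inst. Henri Poincaré Probab. Stat.* 59 (2023).
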